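\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the AGM formulas for periods and elliptic
logarithms over~$\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cremona and Thongjunthug showed that the optimal complex
arithmetic-geometric mean (AGM) yields three periods of an elliptic
curve over~$\C$, each shortest in its class modulo~$2$, any two of
which generate the period lattice. We give a short proof which uses no
modular functions and no chains of lattices or isogenies. The three
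periods are the sides of a triangle, and this triangle cannot be obtuse
because the AGM preserves half-planes. We also give a direct proof of
their formula for complex elliptic logarithms.
\end{abstract}

\section{Introduction}

Fix three distinct complex numbers $e_1,e_2,e_3$, and consider the
elliptic curve
\[
  E:\quad Y^2=4(X-e_1)(X-e_2)(X-e_3),
\]
with point at infinity~$O$. The integrals of $dX/Y$ around closed paths
form the \emph{period lattice}~$\Lambda$. Integration from~$O$
identifies $E(\C)$ with $\C/\Lambda$, and a complex number whose class
corresponds to a point~$P$ is an \emph{elliptic logarithm} of~$P$.

For real curves and real points, the computation of periods and
elliptic logarithms by the arithmetic-geometric mean is classical; see
Bost and Mestre~\cite{BM}. Cremona and Thongjunthug~\cite{CT} treated
arbitrary complex curves. Their main theorem concerns the numbers
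\[
  w_j=\frac{\pi}{M(\sqrt{e_j-e_k},\sqrt{e_j-e_l})},
  \qquad \{j,k,l\}=\{1,2,3\},
\]
where $M$ is the optimal value of the AGM and the two square roots are
chosen to make an angle of at most~$\pi/2$. It makes two assertions:
\begin{enumerate}
\item any two of $w_1,w_2,w_3$ form a $\Z$-basis of~$\Lambda$;
\item each $w_j$ is \emph{minimal} in its coset modulo~$2\Lambda$, that
is, $|w_j|\le|w|$ for all $w\in w_j+2\Lambda$.
\end{enumerate}

The proof in~\cite{CT} matches AGM sequences with infinite chains of
lattices and of $2$-isogenies. To compare the choice of a square root
with the choice of a sublattice, it determines the sign of the real
part of a modular function on a fundamental region for~$\Gamma_0(4)$.
Modular functions likewise underlie Cox's account~\cite{Cox} of Gauss's
work on the complex AGM. An AGM recipe for a pair of generators, with a
particular labelling of the roots, is recorded in
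\cite[\S23.22(ii)]{DLMF}, and Smirnov, Malkov and Rogovoy~\cite{SMR}
have recast the algorithms of~\cite{CT} as a Landen-type method.

In this paper we work on the curve~$E$ alone. Gauss's integral formula
shows that $w_j$ is the period of a loop lying over a ray from~$e_j$.
Any two of these loops cross once, which gives~(1). If (2) failed, then
$w_1^2,w_2^2,w_3^2$ would lie in an open half-plane bounded by a line
through~$0$. We exclude this by considering the root which is extreme
in a suitable direction. The argument covers rectangular lattices
together with all the others.

This last step appears to be new, and it is what replaces the modular
theory. The other ingredients are classical: elementary estimates for
the AGM of the kind found in~\cite{Cox}, Newman's proof~\cite{Newman}
of Gauss's formula, Selling's formula for the norm on a lattice
(see~\cite{CS}), and the use of intersection numbers to recognise a
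basis of cycles. According to~\cite{CT}, the thesis~\cite{Thesis},
which we have not consulted, also treats the periods as integrals
on~$E(\C)$.

Sections~\ref{sec:agm} and~\ref{sec:lattice} contain what we need about
the AGM and about lattices. Both versions of the period theorem of
\cite[\S6]{CT} are proved in Section~\ref{sec:periods}
(Theorems~\ref{thm:first} and~\ref{thm:second}). In
Section~\ref{sec:elog}, which is not needed for the periods, we justify
the elliptic logarithm algorithm of \cite[\S8]{CT}
(Theorem~\ref{thm:elog}). We close with an example. The non-optimal
values of the AGM play no part, and we do not reprove Gauss's
description of them.

\section{Optimal AGM Sequences}\label{sec:agm}

Let $H=\{z:\Re z>0\}$. From now on $\sqrt z$ denotes the square root
in~$H$ of a number $z\notin(-\infty,0]$.

As in~\cite{CT}, a pair $(a,b)$ of non-zero complex numbers is
\emph{good} if $|a-b|\le|a+b|$, or equivalently $\Re(b/a)\ge0$. We call
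it \emph{strictly good} if these inequalities are strict. An \emph{AGM
sequence} starting at $(a_0,b_0)=(a,b)$ satisfies
\[
  a_{n+1}=(a_n+b_n)/2,\qquad b_{n+1}^2=a_nb_n,
\]
and it is \emph{optimal} if $(a_n,b_n)$ is good for every $n\ge1$. The
following facts are well known.

\begin{proposition}\label{prop:agm}
Let $a,b\in H$.
\begin{enumerate}
\item Exactly one optimal sequence starts at $(a,b)$. Its pairs are
strictly good for $n\ge1$, and $|a_n-b_n|\le2^{-n}|a-b|$. The $a_n$
and~$b_n$ have a common limit $M(a,b)$, which lies in~$H$.
\item We have
\[
  I(a,b):=\int_{-\infty}^{\infty}
  \frac{dt}{\sqrt{t^2+a^2}\,\sqrt{t^2+b^2}}=\frac{\pi}{M(a,b)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $b_1=\sqrt a\sqrt b$. Then $a_1/b_1=(\sigma+\sigma^{-1})/2$
with $\sigma=\sqrt b/\sqrt a\in H$, so $(a_1,b_1)$ is strictly good and
$(a_1,-b_1)$ is not good. With $\alpha=\arg a$ and $\beta=\arg b$, the
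inequality $\cos^2\frac{\alpha+\beta}2\ge\cos\alpha\cos\beta$ gives
$\Re b_1\ge\sqrt{\Re a\,\Re b}$. By induction, the optimal sequence
exists and is unique, and all its terms have real part at least
$\min(\Re a,\Re b)$. Goodness gives
\[
  |a_{n+1}-b_{n+1}|^2\le|a_{n+1}^2-b_{n+1}^2|=|a_n-b_n|^2/4.
\]
Since $a_{n+1}-a_n=(b_n-a_n)/2$, the remaining assertions follow.

(2) The integrand is holomorphic in $(a,b)\in H^2$, and locally
uniformly $O(1/(1+t^2))$, so $I$ is holomorphic on~$H^2$. For positive
real $a,b$, the substitution $u=(t-ab/t)/2$ maps $(0,\infty)$
bijectively onto~$\R$, and
\[
  u^2+a_1^2=\frac{(t^2+a^2)(t^2+b^2)}{4t^2},\qquad
  \frac{du}{\sqrt{u^2+b_1^2}}=\frac{dt}{t}.
\]
Hence $I(a,b)=I(\frac{a+b}2,\sqrt a\sqrt b)$. By the identity theorem,
applied to one variable at a time, this holds throughout~$H^2$.
Iterating and passing to the limit $M=M(a,b)\in H$, we obtain
$I(a,b)=I(M,M)=\pi/M$.
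\end{proof}

Every good pair is a multiple of a pair in~$H^2$:
\begin{equation}\label{eq:rho}
  (a,b)=(\rho\sigma^{-1},\rho\sigma),\qquad
  \sigma=\sqrt{b/a},\quad \rho=a\sigma,\quad \rho^2=ab.
\end{equation}
Multiplication by $\lambda\in\C^*$ preserves optimal sequences. Thus
the optimal limit $M(a,b)$ is defined and non-zero for every good pair,
and $M(\lambda a,\lambda b)=\lambda M(a,b)$.

\begin{corollary}\label{cor:half}
If $(a,b)$ is good and $a^2,b^2\in H$, then $M(a,b)^2\in H$.
\end{corollary}

\begin{proof}
Each of $a,b$ lies in $Q$ or in~$-Q$, where $Q$ is the quadrant
$|\arg z|<\pi/4$. As the pair is good, they lie in the same one, and we
may suppose that it is~$Q$. Proposition~\ref{prop:agm}(1), applied to
the two pairs $e^{\pm i\pi/4}(a,b)$, gives
$e^{\pm i\pi/4}M(a,b)\in H$. Hence $M(a,b)\in Q$.
\end{proof}

\section{Minimal Coset Representatives}\label{sec:lattice}

\begin{lemma}\label{lem:lattice}
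Suppose that any two of $w_1,w_2,w_3$ form a $\Z$-basis of a lattice
$\Lambda\subset\C$. Then either each $w_j$ is minimal in its coset
modulo~$2\Lambda$, or $w_1^2,w_2^2,w_3^2$ lie in an open half-plane
bounded by a line through~$0$.
\end{lemma}

\begin{proof}
The hypothesis forces $w_3=\pm w_1\pm w_2$. The statement is unaffected
by changes of sign, so assume that $w_1+w_2+w_3=0$. Put
$p_{jk}=-\Re(w_j\overline{w_k})$ for $j\ne k$.

Suppose that one of these numbers, say $p_{12}$, is negative. Then
$w_1$ and~$w_2$ make an acute angle, and $-w_3=w_1+w_2$ lies between
them. The three squares therefore lie in a sector of angle less
than~$\pi$.

Otherwise all $p_{jk}\ge0$. From $|w_1|^2=p_{12}+p_{13}$ and
$|w_2|^2=p_{12}+p_{23}$ we get Selling's formula
\[
  |mw_1+nw_2|^2=p_{12}(m-n)^2+p_{13}m^2+p_{23}n^2.
\]
For $m$ odd and $n$ even this is at least $p_{12}+p_{13}=|w_1|^2$. So
$w_1$ is minimal in its coset, and by symmetry so are $w_2$ and~$w_3$.
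\end{proof}

\section{The Period Lattice}\label{sec:periods}

By a \emph{good pair at}~$e_j$ we mean a good pair $(a,b)$ with
$a^2=e_j-e_k$ and $b^2=e_j-e_l$, where $\{j,k,l\}=\{1,2,3\}$.

We use one fact from topology (see \cite[\S1.2.3]{FM}): two loops on a
torus with homology classes $(m,n)$ and $(m',n')$ have intersection
number $\pm(mn'-m'n)$. In particular, if two smooth simple loops
on~$E(\C)$ meet at just one point, with distinct tangent lines there,
then their periods form a $\Z$-basis of~$\Lambda$.

\begin{theorem}[Periods, first version]\label{thm:first}
For $j=1,2,3$, choose any good pair at~$e_j$, let $M_j$ be its optimal
AGM, and put $w_j=\pi/M_j$. Then any two of $w_1,w_2,w_3$ form a
$\Z$-basis of~$\Lambda$; in particular, each is a primitive period.
Moreover, each $w_j$ is minimal in its coset modulo~$2\Lambda$.
\end{theorem}

\begin{proof}
\emph{Periods.} Write the chosen pair $(a,b)$ at~$e_j$ in the
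form~\eqref{eq:rho}. The equations
\[
  X=e_j+\rho^2t^2,\qquad
  Y=2\rho^3t\,\sqrt{t^2+\sigma^{-2}}\,\sqrt{t^2+\sigma^2}
  \qquad(t\in\R\cup\{\infty\})
\]
define a simple loop $\gamma_j$ on~$E(\C)$, which lies over the ray
$L_j=e_j+ab\,\R_{\ge0}$ and passes through~$O$. Near~$O$ the local
parameter $X/Y$ is an analytic function of $s=1/t$, equal to
$s/(2\rho)+\cdots$. So $\gamma_j$ is smooth there too, with tangent
line $\rho^{-1}\R$. By Proposition~\ref{prop:agm}(2),
\[
  \int_{\gamma_j}\frac{dX}{Y}=\frac{I(\sigma^{-1},\sigma)}{\rho}
  =\frac{\pi}{M(a,b)}=w_j.
\]

\emph{Basis.} Since $(a,b)$ is good, the direction of $ab$ bisects an
angle of at most~$\pi$ between $a^2=e_j-e_k$ and $b^2=e_j-e_l$. If the
roots form a triangle, $L_j$ therefore points from~$e_j$ directly away
from the incentre. If they are collinear, the two outer rays point
outwards along their line and the middle ray is perpendicular to it. In
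both cases the three rays are disjoint and have different directions.
So any two of the $\gamma_j$ meet only at~$O$. Their tangent lines
$\rho^{-1}\R$ there are distinct, because the directions of the
numbers~$\rho^2$ are. Hence any two of the $w_j$ form a basis.

\emph{Minimality.} Suppose that some $w_j$ is not minimal. By
Lemma~\ref{lem:lattice} the $w_j^2$ lie in an open half-plane bounded
by a line through~$0$, and so the same is true of the
$M_j^2=\pi^2/w_j^2$. Thus there is $\lambda\in\C^*$ with
\[
  \Re(\lambda^2M_j^2)<0\qquad(j=1,2,3).
\]
After moving $\lambda$ slightly, we may assume that the three numbers
$\Re(\lambda^2e_j)$ are distinct. Take the index~$j$ giving the
largest, and let $(a,b)$ be the chosen pair at~$e_j$. Then
$(\lambda a)^2=\lambda^2(e_j-e_k)$ and
$(\lambda b)^2=\lambda^2(e_j-e_l)$ lie in~$H$.
Corollary~\ref{cor:half} gives $\lambda^2M_j^2\in H$, a contradiction.
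\end{proof}

\begin{theorem}[Periods, second version]\label{thm:second}
The roots may be ordered, and numbers $a,b,c$ chosen with
$a^2=e_1-e_3$, $b^2=e_1-e_2$, $c^2=e_2-e_3$, so that the pairs $(a,b)$,
$(c,ib)$ and $(a,c)$ are all good. For every such choice, the
conclusions of Theorem~\ref{thm:first} hold for
\[
  w_1=\frac{\pi}{M(a,b)},\qquad w_2=\frac{\pi}{M(c,ib)},\qquad
  w_3=\frac{i\pi}{M(a,c)}.
\]
\end{theorem}

\begin{proof}
The choice is made as in~\cite{CT}. Pick $a$, and then $b$ and~$c$ with
$(a,b)$ and $(a,c)$ good. If $(c,ib)$ is not good, exchange $e_1$
with~$e_3$ and replace $(a,b,c)$ by $(ia,ic,ib)$. The three pairs
become $(ia,ic)$, $(ib,-c)$ and $(ia,ib)$, which are good.

For any choice as in the statement, $(a,b)$, $(c,ib)$ and $(-ia,-ic)$
are good pairs at $e_1$, $e_2$ and~$e_3$ respectively, and
$\pi/M(-ia,-ic)=i\pi/M(a,c)$. So Theorem~\ref{thm:first} applies.
\end{proof}

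\begin{remark}
The half $t\le0$ of $\gamma_j$ runs from $O$ to $(e_j,0)$, and the
integrand in~$I$ is even. Hence $w_j/2$ is an elliptic logarithm
of~$(e_j,0)$.
\end{remark}

\section{Elliptic Logarithms}\label{sec:elog}

By the last remark, it remains to treat points $P=(x,y)$ with $y\ne0$.
Number the roots so that $e_1$ is not on the segment $[e_2,e_3]$. There
is then a strictly good pair $(a_0,b_0)$ with $a_0^2=e_1-e_3$ and
$b_0^2=e_1-e_2$. Let $(a_n,b_n)$ be its optimal sequence, with
limit~$M$; note that $a_n^2\ne b_n^2$ for all~$n$. The algorithm
of~\cite{CT} starts from
\[
  r_0^2=\frac{x-e_3}{x-e_2},\quad \Re r_0\ge0,\qquad
  t_0=\frac{-y}{2r_0(x-e_2)},
\]
and iterates
\begin{equation}\label{eq:iter}
  r_{n+1}=\sqrt{\frac{a_{n+1}(r_n+1)}{b_nr_n+a_n}},\qquad
  t_{n+1}=r_{n+1}t_n.
\end{equation}

\begin{lemma}\label{lem:product}
For $n\ge1$, the iteration defines $r_n\in H$ as a function of~$r_0$
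which is continuous on $\overline H=\{\Re r_0\ge0\}$ and holomorphic
on~$H$. Uniformly on~$\overline H$, we have $r_n\to1$ and
$r_1r_2\cdots r_n\to G(r_0)$, where $G$ has no zeros and $G(1)=1$.
\end{lemma}

\begin{proof}
Put $k_n=(a_n-b_n)/(a_n+b_n)$. Then $|k_n|<1$ by strict goodness, and
$\sum|k_n|<\infty$ by Proposition~\ref{prop:agm}(1). The iteration can
be written
\[
  r_{n+1}^{-2}=1+k_n\,\frac{1-r_n}{1+r_n}.
\]
So $\Re r_n\ge0$ implies $|r_{n+1}^{-2}-1|\le|k_n|<1$, and $r_n=1$
implies $r_{n+1}=1$. All the assertions follow.
\end{proof}

\begin{theorem}[Elliptic logarithms]\label{thm:elog}
The limit $t_\infty=\lim t_n$ exists and is different from $0$
and~$\pm iM$. Every value of
\[
  \frac1M\arctan\left(\frac{M}{t_\infty}\right)
\]
is an elliptic logarithm of~$P$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:product}, $t_\infty=G(r_0)t_0\ne0$. We identify this
limit by letting the point vary. After a translation of~$X$ we have
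$e_1+e_2+e_3=0$, so that $E$ is parametrised by $(\wp(z),\wp'(z))$,
where $\wp$ is the Weierstrass function of~$\Lambda$. Let $D$ be the
component containing~$0$ of the open set
$\{z\in\C:\wp(z)\notin[e_2,e_3]\}$, poles included. On~$D$ put
\[
  R_0=\sqrt{\frac{\wp-e_3}{\wp-e_2}},\qquad
  T_0=\frac{-\wp'}{2R_0(\wp-e_2)},
\]
and define $R_n,T_n$ by~\eqref{eq:iter}. The $R_n$ are holomorphic with
values in~$H$, the $T_n$ are meromorphic, and $R_0(0)=1$ while $T_0$
has a pole at~$0$.

We claim that for all $n\ge0$,
\begin{equation}\label{eq:inv}
  T_n^2(R_n^2-1)=a_n^2-b_n^2R_n^2,\qquad R_n'=T_n(R_n^2-1).
\end{equation}
For $n=0$ these follow from $T_0^2=\wp-e_1$ and
$R_0^2-1=(e_2-e_3)/(\wp-e_2)$. For the inductive step, put
$c=(a_n-b_n)/2$ and $d=b_nR_n+a_n$. From $R_{n+1}^2=a_{n+1}(R_n+1)/d$
we obtain
\begin{gather*}
  R_{n+1}^2-1=\frac{c(R_n-1)}{d},\qquad
  a_{n+1}^2-b_{n+1}^2R_{n+1}^2=\frac{a_{n+1}c\,(a_n-b_nR_n)}{d},\\
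  \frac{R_{n+1}'}{R_{n+1}}=\frac{c\,R_n'}{(R_n+1)d}.
\end{gather*}
Using \eqref{eq:inv} for~$n$, we deduce that
\begin{align*}
  T_{n+1}^2(R_{n+1}^2-1)&=\frac{a_{n+1}c\,T_n^2(R_n^2-1)}{d^2}
     =a_{n+1}^2-b_{n+1}^2R_{n+1}^2,\\
  R_{n+1}'&=R_{n+1}T_n\,\frac{c(R_n-1)}{d}=T_{n+1}(R_{n+1}^2-1),
\end{align*}
as claimed.

The first identity in~\eqref{eq:inv} says that
$(T_n^2+b_n^2)(R_n^2-1)$ is the non-zero constant $a_n^2-b_n^2$.
Differentiating this and using the second identity gives
$T_n'=-R_n(T_n^2+b_n^2)$. By Lemma~\ref{lem:product}, the limit
$T=G(R_0)T_0$ satisfies $T'=-(T^2+M^2)$ and has a pole at~$0$. Thus
$S=1/T$ solves $S'=1+M^2S^2$ with $S(0)=0$, and consequently
\begin{equation}\label{eq:cot}
  G(R_0(z))\,T_0(z)=M\cot Mz\qquad(z\in D).
\end{equation}

Now let $r$ run along the segment from $1$ to~$r_0$. Then
$X=(e_2r^2-e_3)/(r^2-1)$ runs from $\infty$ to~$x$, and avoids
$[e_2,e_3]$ except possibly at its end. Lift this path through the
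branched covering~$\wp$ to a path from $0$ to some~$z_P$. Replacing the
lift by its negative if necessary, we have $\wp'(z_P)=y$, so that $z_P$
is an elliptic logarithm of~$P$. Before its end the lift lies in~$D$,
and along it $R_0=r\to r_0$ and $T_0\to t_0$. So \eqref{eq:cot} and the
continuity of~$G$ give $t_\infty=M\cot Mz_P$. Hence $t_\infty\ne\pm iM$,
and the values in the statement are the numbers $z_P+m\pi/M$ with
$m\in\Z$. Since $\pi/M\in\Lambda$ by Theorem~\ref{thm:first}, all of
them are elliptic logarithms of~$P$.
\end{proof}

\section{An Example}

We illustrate the collinear case, in which the choice of a good pair
affects more than the sign of the period. Take
$(e_1,e_2,e_3)=(1,0,-1)$ and put $\varpi=\pi/M(\sqrt2,1)$. The good
pairs $(\sqrt2,1)$ at~$e_1$ and $(-i\sqrt2,-i)$ at~$e_3$ give the rays
$[1,\infty)$ and $(-\infty,-1]$, with periods $w_1=\varpi$ and
$w_3=i\varpi$. So $\Lambda=\varpi\Z[i]$.

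At $e_2$ both pairs $(1,\pm i)$ are good, and their rays are the two
halves of the imaginary axis. One step of the AGM gives
$M(1,\pm i)=\frac12(1\pm i)M(1,\sqrt2)$, whence $w_2=(1\mp i)\varpi$.
With either choice the three periods, taken with suitable signs, are
the sides of a right-angled triangle. The two values of~$w_2$ and their
negatives are the four minimal elements of the coset
$w_1+w_3+2\Lambda$.

\begin{thebibliography}{9}

\bibitem{BM}
J.-B. Bost and J.-F. Mestre, \emph{Moyenne arithm\'etico-g\'eom\'etrique
et p\'eriodes des courbes de genre 1 et 2}, Gaz. Math. \textbf{38}
(1988), 36--64.

\bibitem{CS}
J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices VI:
Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London
Ser. A \textbf{436} (1992), 55--68.

\bibitem{Cox}
D. A. Cox, \emph{The arithmetic-geometric mean of Gauss}, Enseign. Math.
(2) \textbf{30} (1984), 275--330.

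\bibitem{CT}
J. E. Cremona and T. Thongjunthug, \emph{The complex AGM, periods of
elliptic curves over $\C$ and complex elliptic logarithms}, J. Number
Theory \textbf{133} (2013), 2813--2841; arXiv:1011.0914.

\bibitem{FM}
B. Farb and D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Newman}
D. J. Newman, \emph{A simplified version of the fast algorithms of Brent
and Salamin}, Math. Comp. \textbf{44} (1985), 207--210.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Chapter 23,
\texttt{https://dlmf.nist.gov/23}.

\bibitem{SMR}
M. Smirnov, K. Malkov and S. Rogovoy, \emph{A Landen-type method for
computation of Weierstrass functions}, arXiv:2408.05252 (2024).

\bibitem{Thesis}
T. Thongjunthug, \emph{Heights on elliptic curves over number fields,
period lattices, and complex elliptic logarithms}, PhD thesis,
University of Warwick, 2011.

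\end{thebibliography}

\end{document}
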